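\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\per}{per}
\title{Sharp threshold Ramsey multiplicity for paths and even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold Ramsey multiplicity $m(H)$ is the least number of monochromatic copies of $H$ in a two-coloring of the smallest complete graph in which one copy is unavoidable. In 1974, Harary and Prins asked for its value for paths and cycles. Long odd cycles were settled recently, but in the other cases the known bounds differ by an exponential factor. We prove that $m(P_k)=k!/2-\lfloor k^2/16\rfloor(k-2)!$ for all large even $k$. For odd paths and even cycles we determine the answer up to a constant factor: it is a $\Theta((\sqrt{\log k}/k)^{\gamma})$ fraction of the number of copies in $K_k$, for an explicit constant $\gamma\approx0.437$.
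\end{abstract}

\section{Introduction}

For a graph $H$, let $M(H,n)$ be the least number of monochromatic copies of $H$ in a red/blue coloring of the edges of $K_n$. The \emph{Ramsey number} $r(H)$ is the first $n$ for which $M(H,n)$ is positive. The path $P_k$ and the cycle $C_k$ on $k$ vertices are among the rare graphs whose Ramsey numbers are known. Gerencs\'er and Gy\'arf\'as~\cite{GG} proved that $r(P_k)=k+\lfloor k/2\rfloor-1$. By work of Rosta~\cite{Ros} and Faudree and Schelp~\cite{FS}, the same formula gives $r(C_k)$ for even $k\ge6$, while $r(C_k)=2k-1$ for odd $k\geq5$. Once the Ramsey number is known, one can ask how many copies appear there.

\begin{definition}
The \emph{threshold Ramsey multiplicity} of $H$ is $m(H)=M(H,r(H))$.
\end{definition}

Harary and Prins~\cite{HP} computed this parameter for stars and posed the problem of finding it for paths and cycles. After work of Rosta and Sur\'anyi~\cite{RS} and K\'arolyi and Rosta~\cite{KR} on odd cycles, Conlon, Fox, Sudakov, and Wei~\cite{CFSW1,CFSW2} showed that $m(P_k)$ and $m(C_k)$ are at least $(ck)^k$ for a small constant $c>0$. They also conjectured exact values. Their conjecture that $m(C_k)=(k-1)!/2$ for large odd $k$ has been proved by Huang, Lu, Yang, and Chen~\cite{HLYC}. Their conjectures for paths and even cycles were refuted by Huang, Yang, and Chen.

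\begin{theorem}[\cite{HYC}]\label{thm:HYC}
Let $\gamma_0=1/(1+\sqrt2)\approx0.414$. For even $k\ge6$, we have $m(P_k)\le k!/2-\lfloor k^2/16\rfloor(k-2)!$ and $m(C_k)\le k^{-\gamma_0+o(1)}(k-1)!$. For odd $k$, we have $m(P_k)\le k^{-\gamma_0+o(1)}k!$.
\end{theorem}

In these three cases the best lower bound has remained $(ck)^k$. We close the gap in all of them. Put
\begin{equation}\label{eq:rho}
\rho=\min_{0<x\le1}\frac{2\log(1+x/\sqrt2)}{-\log(1-x+x^2/2)}\approx1.288,\qquad \gamma=\frac1{1+\rho}\approx0.437.
\end{equation}
The minimum is attained near $x=0.48$.

\begin{theorem}\label{thm:main}
The following hold for all sufficiently large $k$.
\begin{enumerate}[(i)]
\item If $k$ is even, then $m(P_k)=k!/2-\lfloor k^2/16\rfloor(k-2)!$.
\item If $k$ is odd, then $m(P_k)=\Theta\big((\sqrt{\log k}/k)^\gamma\, k!\big)$.
\item If $k$ is even, then $m(C_k)=\Theta\big((\sqrt{\log k}/k)^\gamma\,(k-1)!\big)$.
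\end{enumerate}
\end{theorem}

Together with~\cite{HLYC}, this answers the question of Harary and Prins for large $k$, exactly in two of its four cases and up to a constant factor in the other two.

The colorings which attain these bounds are small perturbations of a blue clique on $k$ vertices joined in red to the remaining vertices. The main step in the proof is to show that every coloring far from this one has exponentially more than $k!$ monochromatic paths. There is little room here, as even a random coloring has only about $1.3^kk!$. We therefore express the exponential growth rate of the number of paths as a variational problem for graph limits, and study a limit coloring which minimizes it. We find that a minimizer must split into a red part and a blue part, and this reduces the problem to inequalities in a few real variables.

\section{Proof of Theorem~\ref{thm:main}}

Throughout, $t=\lfloor k/2\rfloor$ and $n=k+t-1$, so that $n$ is the relevant Ramsey number. Logarithms are natural and $(x)_j=x(x-1)\cdots(x-j+1)$. The letters $c$ and $C$ denote positive constants which may change from line to line. Auxiliary notation is local to its subsection.

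\subsection{The upper bounds}\label{sec:upper}

For (i), we recall the coloring from~\cite{HYC}, which we call $\chi_r$. Take blue cliques $A$ and $B$ of orders $k-1$ and $t-1$, and one more vertex $z$. Color all edges between $A\cup\{z\}$ and $B$ red, and give $z$ exactly $r$ red edges to $A$. There are $\binom{k-r}2(k-2)!$ blue copies of $P_k$. A red copy contains $B\cup\{z\}$ and alternates between this set and $A$, except possibly for one edge from $z$ to $B$. There are $\big(r+\binom r2\big)(k-2)!$ red copies without such an edge and $(t-1)r(k-2)!$ with one. The total is
\begin{equation}\label{eq:chi}
k!/2-r(t-r)(k-2)!,
\end{equation}
and $r=\lfloor t/2\rfloor$ gives the bound in (i).

For (ii) and (iii), we modify the random coloring of~\cite{HYC} by concentrating its random edges on a few vertices. Let $K=k!$ for paths and $K=(k-1)!$ for cycles. Take a blue clique $A$ of order $k-1$, a red clique $B$ of order $t$, and a set $A_1\subset A$ of $m=\Theta(\log k)$ vertices. Color each edge between $A_1$ and $B$ blue independently with probability $x$, where $x$ attains the minimum in~\eqref{eq:rho}. All other edges between $A$ and $B$ are red. Put $L=-m\log(1-x+x^2/2)$.

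Every red copy alternates between $A$ and $B$. There are $O(K)$ alternating copies, and a random one meets $A_1$ in any given subset with probability $(1+o(1))2^{-m}$. So the expected number of red copies is $O\big(K2^{-m}(1+(1-x)^2)^m\big)=O(Ke^{-L})$.

A blue cycle has $j\ge1$ vertices in $B$, and their predecessors and successors lie in $A_1$. The expected number of blue cycles is therefore at most
\[
CK\sum_{j}\binom tj\binom{k-1}{j-1}(m)_j^2\Big(\frac xk\Big)^{2j}\le\frac{CKm}k\sum_j\binom mj^2\Big(\frac x{\sqrt2}\Big)^{2j}\le \frac{CK\sqrt m}k\,e^{\rho L}.
\]
The same bound holds for paths, since a path is a cycle through a dummy vertex, which we add to $A_1$. Choosing $m$ so that $L=\gamma\log(k/\sqrt{\log k})+O(1)$ gives the upper bounds in (ii) and (iii).

\subsection{The stability lemma}

As in~\cite{CFSW1,CFSW2}, we divide the colorings into two classes.

\begin{definition}[Extremal coloring with parameter $\delta$]
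A coloring of $K_n$ is \emph{extremal with parameter $\delta$} if, after possibly exchanging the colors, there is a set $A_0$ of $k$ vertices such that the red edges inside $A_0$ and the blue edges leaving $A_0$ number at most $\delta n^2$ in total.
\end{definition}

\begin{lemma}\label{lem:stab}
For every $\delta>0$ there is $c>0$ such that, for large $k$, every coloring of $K_n$ satisfies one of the following.
\begin{itemize}
\item \textbf{Case 1:} There are at least $e^{ck}k!$ monochromatic copies of $P_k$ and, if $k$ is even, of $C_k$.
\item \textbf{Case 2:} The coloring is extremal with parameter $\delta$.
\end{itemize}
\end{lemma}

We prove Lemma~\ref{lem:stab} in Sections~\ref{sec:count}--\ref{sec:ineq}. It reduces Theorem~\ref{thm:main} to colorings which are extremal with parameter $o(1)$, and we treat these first.

\subsection{Theorem~\ref{thm:main} for colorings satisfying Case 2 of Lemma~\ref{lem:stab}}\label{sec:ext}

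Let $\delta\ge1/n$ be minimal such that our coloring is extremal with parameter $\delta$, as witnessed by $A_0$. We assume that $\delta=o(1)$ and put $\eps=\delta^{1/1000}$. Let $A$ be the set of vertices with at most $\eps n$ red neighbors in $A_0$, let $B$ be the set of those with at most $\eps n$ blue neighbors in $A_0$, and let $H$ consist of the rest. Both $H$ and $A\triangle A_0$ have size $O(\delta n/\eps)$. Hence, vertices of $A$ have at most $2\eps n$ red neighbors in $A$, vertices of $B$ have at most $2\eps n$ blue neighbors in $A$, and vertices of $H$ have at least $\eps n/2$ neighbors of each color in $A$.

Both colors can use the vertices of $H$. Accordingly, we put
\[
h=|H|,\qquad\alpha=|A|+h-k,\qquad\beta=|B|+h-t,\qquad\text{so that}\quad\alpha+\beta=h-1.
\]
For $a\in A$, let $x_a$ be the proportion of edges from $a$ to $B$ which are blue, and put
\[
L=-\sum_{a\in A}\log(1-x_a+x_a^2/2).
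\]
There are $\Theta(Ln)$ blue edges between $A$ and $B$. The set $A'=\{a\in A:x_a\le1/2\}$ misses only $O(L)$ vertices of $A$. Suppose that it spans $\Lambda n$ red edges, and put $i=\lfloor\Lambda/\sqrt\eps\rfloor$. Then $A$ spans $O(\sqrt\eps(i+1)+\eps L)n$ red edges. Finally, put
\[
M=1+h+|\alpha|+i+L,\qquad \ell=\log(n/M).
\]
We have $c\delta n\le M\le C\delta\eps^{-3/2}n$, where the lower bound follows from the minimality of $\delta$. In particular, $M\le\eps^{900}n$, so $\log(1/\eps)\le\ell/900$ and $\ell\to\infty$.

Let $e^{R}(2t-1)!$ be the number of red copies of $C_{2t}$ with at most $1.1t$ vertices in $A$, and let $e^{R'}(k-1)!$ be the number of blue copies of $C_k$.

\begin{claim}\label{cl:red}
If $\beta+i\ge0$, then $R\ge(\beta+i)\ell-(1+O(\eps))L-(h+i+|\beta|)\ell/100-O(1)$.
\end{claim}

\begin{proof}
Choose a red matching of size $2i$ in $A'$. Each edge meets at most $4\eps n$ others, so this can be done in at least $(c\sqrt\eps n)^{2i}$ ways. Extend each of its edges $aa'$ to a red path $baa'b'$, and each $z\in H$ to a red path $baza'b'$ with $a,a'\in A'$, where $b,b'\in B$ and all the paths are disjoint. Altogether there are at least $(c\sqrt\eps n^3)^{2i}(c\eps^2n^4)^h$ choices. Next, discard $\beta+i$ unused vertices of $B$, in at least $(cn/M)^{\beta+i}$ ways.

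The paths and the remaining vertices of $B$ form $t'=t-2h-3i$ pieces. Arrange them in a cyclic order. Filling the $t'$ gaps with distinct vertices from the unused part $A''$ of $A$ gives a cycle of length $2t$, and each cycle arises at most twice. If we ignore colors, the number of ways to order and fill is
\[
(t'-1)!\,(|A''|)_{t'}=(2t-1)!\,n^{-4h-6i}e^{O(h+i+|\beta|+1)}.
\]
It remains to show that a proportion $e^{-(1+O(\eps))L}$ of these cycles are red.

Fix the order, and let $y_a$ be the proportion of gaps with an end joined to $a$ in blue. Start from the complete bipartite graph between the gaps and $A''$, and delete the forbidden pairs at one vertex $a$ at a time. Write $N(\Gamma)$ for the number of matchings covering all gaps of the current graph $\Gamma$. Then
\[
N(\Gamma)=N(\Gamma-a)+\sum_{j\sim a}N(\Gamma-a-j).
\]
Each gap $j$ has at most $4\eps n$ non-neighbors, so $N(\Gamma-a)=(1+O(\eps))tN(\Gamma-a-j)$. Thus the deletions at $a$ multiply $N(\Gamma)$ by $1-(1+O(\eps))y_a/2$. For a random order, $\E y_a\le(1+O(\eps))(2x_a-x_a^2)$ and $y_a$ has variance $O(x_a/n)$. Hence $\E\sum_a\log(1-y_a/2)\ge-(1+O(\eps))L$, and Jensen's inequality completes the proof.
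\end{proof}

\begin{claim}\label{cl:blue}
If $\alpha\ge0$, or if $L\ge C|\alpha|$ for a sufficiently large constant $C$, then
\[
R'\ge\alpha\log\frac n{L+|\alpha|+1}+(\rho-O(\eps))L-\tfrac12\log(L+1)-(h+i)\ell/100-O(|\alpha|+1).
\]
\end{claim}

\begin{proof}
A \emph{cherry} is a directed blue path $aba'$ with $a,a'\in A$ and $b\in B$. Let $j!\,k^jS_j$ be the number of sets of $j$ cherries, with distinct centers, whose union is a collection of disjoint directed paths.

Take such a linear forest, with $j=O(L+|\alpha|+1)$ and $j+\alpha\ge0$. Add a disjoint blue path $aza'$ with ends in $A$ for each $z\in H$, in at least $(c\eps^2n^2)^h$ ways. Discard $j+\alpha$ unused vertices of $A$. The forest and the rest of $A$ now have $k$ vertices and can be arranged into a directed cycle in $(k-2j-2h-1)!$ ways.

To avoid the red edges of $A$, forget the directions and delete these edges one at a time. In a cycle which contains the forest and the next red edge $aa'$, there are at least $k/2$ ways to exchange $aa'$ and another edge outside the forest for two blue edges so as to obtain a new cycle. Each new cycle arises at most twice. So each deletion retains a proportion at least $1-4/k$ of the cycles. It follows that the forests with $j$ cherries contribute at least
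\begin{equation}\label{eq:forest}
S_j\,\frac{j!\,k^\alpha}{(j+\alpha)!}\,(c\eps^2)^h\,e^{-O(\eps L+i+|\alpha|+1)}
\end{equation}
to $e^{R'}$. If $L$ is bounded, we take $j=0$. For large $L$, it suffices to prove that
\begin{equation}\label{eq:Sj}
\sum_{cL\le j\le CL}S_j\ge cL^{-1/2}e^{(\rho-O(\eps))L}.
\end{equation}

Let $m_j$ be the number of blue matchings of size $j$ between $A$ and $B$. Put $\lambda=(k|B|)^{-1/2}$ and $Z=\sum_jm_j\lambda^j$. In any subgraph, deleting a vertex of $B$ divides $Z$ by at most $1+2\lambda\eps n$. Consequently, deleting $a\in A$ divides $Z$ by at least $1+(1-O(\eps))x_a/\sqrt2$, and so $Z^2\ge e^{(\rho-O(\eps))L}$. The same estimate and the bound $\lambda m_1=O(L)$ show that the distribution $m_j\lambda^j/Z$ has mean $\Theta(L)$. Matching polynomials have only real zeros~\cite{HL}, so this is the distribution of a sum of independent Bernoulli variables and has variance $O(L)$. By Chebyshev's inequality and Cauchy--Schwarz,
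\[
\sum_{cL\le j\le CL}m_j^2\lambda^{2j}\ge cL^{-1/2}Z^2.
\]

There are at least $m_j^2/\binom{|B|}j\ge j!\,k^jm_j^2\lambda^{2j}$ ordered pairs of matchings of size $j$ which cover the same subset of $B$. Each pair forms a union of directed paths and cycles, possibly of length two. If there are $r$ cycles, deleting one vertex of $B$ from each leaves a forest with $j-r$ cherries. For $j\le CL$, any forest arises in at most $(CLn)^r/r!$ ways. As $(j)_r\ge(j/e)^r$, we get $m_j^2\lambda^{2j}\le\sum_rC^rS_{j-r}/r!$ whenever $j=\Theta(L)$. This proves~\eqref{eq:Sj} with the sum taken over all $j\le CL$.

Finally, if $j\le cL$ with $c$ small, then deleting the vertices of a forest leaves $\Omega(Ln)$ blue edges between $A$ and $B$, and hence $\Omega(L^2n)$ cherries. Thus $S_{j+1}\ge\Omega(L^2/(j+1)^2)S_j\ge2S_j$, and these terms can be dropped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii) for extremal colorings]
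A blue $C_k$ contains $k$ paths $P_k$. A red cycle counted by $R$ gives $\Omega(k^2)$ red paths with one more vertex, by deleting an edge at some $b\in B$ and attaching an unused red neighbor of $b$. Each path arises at most twice. So it suffices to show that $\max(R,R')\ge\gamma\log(\sqrt{\log n}/n)-O(1)$, and we may assume that $R,R'\le0$.

Suppose first that $\alpha\ge0$. Claim~\ref{cl:blue} gives $(1-o(1))\alpha\ell+L\le(h+i)\ell/100+O(1)$. If $h+i\ge2$, then $\beta+i=h+i-1-\alpha\ge0.48(h+i)$, and Claim~\ref{cl:red} gives $R>0$. Hence
\begin{equation}\label{eq:caseA}
\alpha=0,\qquad h+i\le1,\qquad L\le\ell/100+O(1).
\end{equation}
Now Claim~\ref{cl:blue} gives $R'\ge-(\log n)/100-O(1)$, which is enough.

Suppose next that $\alpha<0$. Then $w=\beta+i=h+i+|\alpha|-1$ is non-negative, and Claim~\ref{cl:red} gives
\begin{equation}\label{eq:R}
R\ge0.98w\ell-(1+O(\eps))L-O(1).
\end{equation}
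Thus $L\ge0.97w\ell-O(1)$. If $L$ is bounded, we are done. Otherwise $M=\Theta(L)$, and Claim~\ref{cl:blue} gives
\begin{equation}\label{eq:B}
R'\ge-(1.02w+1)\ell+(\rho-O(\eps))L-\tfrac12\log L-O(1).
\end{equation}
Since $\rho>1.28$ and $R'\le0$, it follows that $L=O(\log n)$. Therefore $\eps=n^{-1/1000+o(1)}$ and $w=O(1)$. If $L\le0.4\log n$, then~\eqref{eq:R} is enough. Otherwise, \eqref{eq:R} and~\eqref{eq:B} give
\[
\rho R+R'\ge-\log(n/L)-\tfrac12\log L-O(1)=\log(\sqrt{\log n}/n)-O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for extremal colorings]
Suppose that the number of monochromatic copies of $P_k$ is at most the claimed value, which is $(7/8+o(1))k!/2$. Then $R,R'\le0$. By the previous proof, $h$, $i$, and $|\alpha|$ are bounded, $L=O(\log n)$, and $\eps=n^{-1/1000+o(1)}$. So $A$ spans $o(n)$ red edges, and almost all paths in $A$ from a given vertex are blue. This rules out $|A|\ge k$. Hence either $\alpha<0$, or~\eqref{eq:caseA} holds with $h=1$. In both cases $\beta\ge0$.

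Suppose that $B$ spans at least $n^{1.99}$ red edges. Repeat the proof of Claim~\ref{cl:red}, using one of these edges as an additional piece. This produces cycles of length $2t-1$ and multiplies the count by $\Omega(n^{-0.01})$. Each such cycle gives $\Omega(n^2)$ copies of $P_k$. The lower bound in Claim~\ref{cl:red} must therefore be at most $-0.99\log n+O(1)$. This is false under~\eqref{eq:caseA}. For $\alpha<0$, it gives $L\ge(0.97w+0.98)\log n$, and then $R'>0$ by~\eqref{eq:B}.

Thus $B$ spans fewer than $n^{1.99}$ red edges. Let $B^*$ consist of the vertices of $B$ with at most $n/100$ red neighbors in $B$, so that $|B\setminus B^*|=O(n^{0.99})$. We observe that
\begin{equation}\label{eq:sep}
\text{no blue path of length at most three joins $A$ to $B^*$.}
\end{equation}
Indeed, we could extend a shortest such path by $j$ vertices in $B^*$ and complete it inside $A$. For a large constant $j$, this gives $\Omega(n^j(|A|-1)!)>k!$ blue paths.

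In particular, all blue edges between $A$ and $B$ meet $B\setminus B^*$. If there are $n^{0.9995}$ of them, then there are $\Omega(n^{1.009})$ cherries avoiding any given bounded set of vertices. Then $S_j=\Omega(n^{0.009j})$ for every fixed $j$, and~\eqref{eq:forest} gives $R'>0$. Hence $L=o(1)$. If $\alpha<0$, then~\eqref{eq:R} forces $w=0$, so $|A|=k-1$ and $|B|=t$. Almost all of the $k!/2$ alternating paths are then red, which is too many.

We conclude that $H=\{z\}$, $|A|=k-1$, and $|B|=t-1$. Let $r$ be the number of red edges from $z$ to $A$. By~\eqref{eq:sep}, $z$ is red to $B^*$. So, apart from the edges inside $B$, our coloring differs from $\chi_r$ on $o(n)$ edges. All but $o(k!)$ of the paths counted in~\eqref{eq:chi} are therefore still monochromatic. It follows that $r=(1/4+o(1))k$, and that there are only $o(k!)$ other monochromatic paths.

We now show that no differences remain. A red edge in $A$ lies in $\Omega(k!)$ red paths which have both ends in $A$ and otherwise alternate between $A$ and $B\cup\{z\}$. Similarly, if $b\in B$ has a blue edge to $A\cup\{z\}$, then $b$ is red to $B^*$ by~\eqref{eq:sep}. There are then $\Omega(k!)$ red paths which have both ends in $A$ and alternate except for one edge from $b$ to $B^*$. Neither is possible, so our coloring contains all the paths counted in~\eqref{eq:chi}.
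\end{proof}

\subsection{Counting long cycles in graph limits}\label{sec:count}

We use standard facts about graph limits, for which we refer to~\cite{Lov}. It is convenient to work on $\Omega=[0,3]$, so that $k$ vertices correspond to a set of measure $2$. A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$, which we also regard as an operator on $L^2(\Omega)$. Null sets are ignored. Every sequence of graphs or graphons has a subsequence which, after relabeling, converges in the cut norm, and hence in the operator norm.

Call $W$ \emph{irreducible} if it is non-zero and connected once its isolated points are removed. The largest eigenvalue is then simple, and its eigenfunction is positive at all other points. The negative of this eigenvalue is an eigenvalue only if $W$ is bipartite.

For a bounded positive function $p$ on $\Omega$, let $\lambda(W,p)$ be the largest eigenvalue of $\sqrt p\,W\sqrt p$. Define
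\[
\Phi(W,p)=2\log\frac{\lambda(W,p)}2+\int(p-\log p)-1,\qquad\Phi(W)=\inf_p\Phi(W,p).
\]
The infimum is increasing in $W$ and may be restricted to $p\le1$. Informally, a graph close to $W$ has about $k!\,e^{k\Phi(W)/2}$ paths on $k$ vertices. This is a dual form of the entropy counts used by Cuckler and Kahn~\cite{CK} for Hamilton cycles and by Huang, Lu, Yang, and Chen~\cite{HLYC} for odd cycles. The function
\[
\varphi(u)=u\log u-(1-u)\log(1-u)
\]
below also appears in~\cite{HLYC}. It satisfies $\varphi(1-u)=-\varphi(u)$, is convex on $[0,1/2]$, and is positive on $(1/2,1)$.

Call $W$ \emph{deficient} if there are disjoint sets $S$ and $T$ with $|S|\ge|T|+1$ and $W=0$ on $S\times(\Omega\setminus T)$. Call $W$ \emph{rich} if it is not deficient and $\Phi(W)>0$.

\begin{lemma}\label{lem:Phi}
Suppose that $W$ is not deficient.
\begin{enumerate}[(i)]
\item The infimum $\Phi(W)$ is finite and attained. If $W_j\to W$, then $\liminf\Phi(W_j)\ge\Phi(W)$.
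\item Let $W$ be irreducible and let $p$ be optimal. Put $u=1-p$, $g=\sqrt{pu}$, $P=\sqrt{u/p}$, and $\kappa=1/\lambda(W,p)$. Then $g$ is positive except at isolated points, and
\begin{equation}\label{eq:EL}
\int p=1,\qquad P=\kappa Wg,\qquad \Phi(W)=-\log(4\kappa^2)-\int\log p.
\end{equation}
\item Let $f\le W$ be a graphon with degree function $2w$, where $w\le1$ and $\int w=2$. Then $\Phi(W)\ge\int\varphi(w)$. The inequality is strict if $w=1$ on a set of positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Passing to a subsequence, choose $p_j\le1$ so that $\Phi(W_j,p_j)$ tends to the lower limit. Put $\lambda_j=\lambda(W_j,p_j)$, and suppose that $\lambda_j\to0$. Then $y_j=\min(1,\log p_j/(2\log\lambda_j))$ has integral at most $1+o(1)$. Since $\langle\sqrt{p_j},W_j\sqrt{p_j}\rangle\le3\lambda_j$, the pairs with $y_j(\xi)+y_j(\eta)<1-\delta$ have $W_j$-weight at most $3\lambda_j^\delta$. A weak limit $y$ therefore satisfies $\int y\le1$, and $y(\xi)+y(\eta)\ge1$ wherever $W(\xi,\eta)>0$. Put $S_\tau=\{y<\tau\}$ and $T_\tau=\{y>1-\tau\}$. Then
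\[
\int_0^{1/2}(|S_\tau|-|T_\tau|)\,d\tau=\int(1/2-y)\ge1/2,
\]
so $W$ is deficient, a contradiction.

We may thus assume that $\lambda_j$ is bounded away from zero and that $p_j\to p$ weakly. Testing with the functions $\sqrt{p_j}\,f$ shows that $\lambda(W,p)\le\liminf\lambda_j$. The convex functional $\int(p-\log p)$ is weakly lower semicontinuous. Hence $p>0$ and $\Phi(W,p)\le\liminf\Phi(W_j)$. Taking $W_j=W$ shows that the infimum is attained.

(ii) Let $f$ be the unit top eigenfunction of $\sqrt p\,W\sqrt p$. Differentiating $\Phi(W,pe^{\eps\chi})$ at $\eps=0$ gives $\int\chi(2f^2+p-1)=0$ for all bounded $\chi$. So $u=2f^2$, which implies all the assertions.

(iii) Test $\sqrt p\,W\sqrt p$ with $\sqrt w$ and apply Jensen's inequality with the density $f/4$. This gives $2\log(\lambda(W,p)/2)\ge\int w\log(pw)$. Now use $p-(1-w)-(1-w)\log p\ge-(1-w)\log(1-w)$, which is strict when $w=1$.
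\end{proof}

\begin{lemma}\label{lem:count}
Let $k\to\infty$ through even integers, and let $G$ be a graph on $(3/2+o(1))k$ vertices which converges to a rich irreducible graphon $W$. Then $G$ contains at least $e^{ck}k!$ copies of $C_k$, where $c=c(W)>0$.
\end{lemma}

\begin{proof}
We choose small constants $\delta$, $\eta$, and $\eps$, in this order. If $W$ is bipartite, delete $o(k^2)$ edges to make $G$ bipartite. Let $f$ be the top eigenfunction of $W$, and call a vertex \emph{good} if the integral of $f$ over its neighborhood is at least $\delta$. By the spectral decomposition of $W$, there are $L\ge2$ and $c_1>0$ such that any two good vertices are joined by at least $c_1k^j$ paths with $j$ interior vertices. This holds for all $L\le j\le3L$, subject to parity if $G$ is bipartite. After decreasing $c_1$, we may require the interior vertices to lie in a fixed set $Z$ of $\delta k$ vertices, chosen at random.

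Form $G'$ by keeping only the edges between good vertices outside $Z$, and adding isolated vertices until there are $3k'/2$ vertices, where $k'=(1+\delta+o(1))k$ is even. For small $\delta$, this graph is close to $W$, so $\Phi(G')\ge\Phi(W)/2$ by Lemma~\ref{lem:Phi}(i). Let $N$ be its adjacency matrix with each zero replaced by $\eps$. Apply Lemma~\ref{lem:Phi}(ii) to $N$. By~\eqref{eq:EL}, the numbers $P_i$ and $\kappa$ are bounded above and below in terms of $\eps$.

Choose a set $U$ by including each vertex $i$ independently with probability $u_i$. The symmetric matrix
\[
X_{ij}=\frac{2\kappa N_{ij}}{k'P_iP_j}
\]
has entries $\Theta(1/k)$, and $\E\sum_{j\in U}X_{ij}=1$ for every $i$. With probability $\Omega(k^{-1/2})$, we have $|U|=k'$ and all these sums are $1+o(1)$. In that event, $(1+o(1))X[U]$ dominates a doubly stochastic matrix. Such a matrix has permanent at least $k'!/k'^{k'}$, by the theorem of Egorychev and Falikman~\cite{Ego,Fal}. As $U$ is chosen with probability $\prod_{i\in U}P_i^2\prod_ip_i$, we obtain
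\[
\sum_{|U|=k'}\per N[U]\ge e^{-o(k)}\,k'!\,(2\kappa)^{-k'}\prod_ip_i^{-1}=k'!\,e^{k'\Phi(N)/2-o(k)}.
\]

The permutations using more than $\eta k$ non-edges contribute a negligible amount when $\eps$ is small. So do those with more than $\eta k$ cycles, since they form an $e^{-\omega(k)}$ proportion of all permutations. Write out the cycles of each remaining permutation in canonical order. This gives at least $k'!\,e^{k\Phi(W)/5}$ sequences of $k'$ distinct vertices in which all but $2\eta k$ consecutive pairs are edges of $G'$.

From such a sequence, delete the vertices which are isolated in $G'$. Join consecutive non-adjacent vertices by disjoint paths with $L$ or $L+1$ interior vertices in $Z$. Cut the resulting path at a good vertex so that between $k-3L$ and $k-L$ vertices remain, and close it through $Z$ to a cycle of length $k$. Parity is no obstacle, as $k$ is even. Each connection with $j$ interior vertices can be made in at least $c_1k^j/2$ ways. All our choices can be recovered from the cycle by naming $O(\eta k)$ positions and the discarded vertices. The discarded vertices outnumber the inserted ones by $k'-k$. Thus, for small $\eta$, there are at least $k'!\,(2k)^{k-k'}e^{k\Phi(W)/6}\ge k!\,e^{k\Phi(W)/7}$ cycles.
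\end{proof}

\subsection{Proof of Lemma~\ref{lem:stab}}\label{sec:stab}

A path lies in one component of its color. To account for this, we allow our limit colorings to have an uncolored part.

\begin{definition}
A \emph{template} consists of a red graphon $W$, a blue graphon $W'$, and a partition $\Omega=V\cup D$ with $|D|\le1$. We require $W+W'=1$ on $V\times V$, $(W,W')=(1,0)$ on $V\times D$, and $W=W'=0$ on $D\times D$. The template is \emph{connected} if $W$ is connected on $\Omega$ and $W'$ is connected on $V$. It is \emph{extremal} if, for some set $A$ of measure $2$, one color equals $1$ on $A\times A$ and the other equals $1$ on $A\times(\Omega\setminus A)$.
\end{definition}

\begin{claim}\label{cl:def}
If both colors of a template are deficient, then it is extremal. If exactly one is deficient, then the other is rich.
\end{claim}

\begin{proof}
If $S,T$ witness that $W$ is deficient, then $|T|\le1<|V|$, so $S\subset V$. Thus $W+W'=1$ on $S\times\Omega$. If also $S',T'$ witness that $W'$ is deficient, then both colors vanish on $(S\setminus T')\times(S'\setminus T)$. So $S'\subset T$ or $S\subset T'$. In the first case, $|S|\ge|T|+1\ge|S'|+1\ge|T'|+2$. This forces $|S|=2$, $T=S'=\Omega\setminus S$, and $T'=\emptyset$, so the template is extremal. The second case is the same with the colors exchanged; there $T=\emptyset$ forces $D=\emptyset$.

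Now let exactly one color be deficient, with witnesses $S,T$. Put $D_0=D$ if this color is blue and $D_0=\emptyset$ otherwise. We may assume that $D_0\subset S$ and $|S|=1+\tau$, where $\tau=|T|$. Put $d=|D_0|$, $S_0=S\setminus D_0$, $m=|S_0|=1+\tau-d$, and $N=\Omega\setminus(S\cup T)$. The other color dominates the graphon which equals
\[
1\text{ on }D_0\times(T\cup N),\qquad\frac\tau m\text{ on }D_0\times S_0,\qquad\frac{1-d}m\text{ on }S_0\times N,\qquad\frac{4\tau(1-d)}{m^2}\text{ on }S_0\times S_0
\]
and vanishes on all other pairs. Its degrees on $D_0$, $N$, $T$, and $S_0$ are $2$, $1$, $d$, and $2-d\tau/m$. In Lemma~\ref{lem:Phi}(iii) we get $\int\varphi(w)=\tau\varphi(d/2)-m\varphi(d\tau/2m)$, which is non-negative by convexity, as $m\ge\tau$. Moreover, $w=1$ on $D_0$, and on $S_0$ if $d=0$.
\end{proof}

\begin{claim}\label{cl:conn}
Every template either has a rich connected color or, after possibly exchanging the colors, becomes a connected template when the pairs inside some set are uncolored.
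\end{claim}

\begin{proof}
If $W$ is disconnected, then $D=\emptyset$ and we exchange the colors. So assume that $W$ is connected. If $W'$ has a component of measure at least $2$, uncolor the pairs inside its complement.

Otherwise, $W$ is not deficient, since witnesses $S,T$ would put $\Omega\setminus T$ in one blue component. Grouping the blue components gives a completely red cut whose sides have measures $d$ and $3-d$, with $1\le d\le3/2$. Apply Lemma~\ref{lem:Phi}(iii) with $f=2/(d(3-d))$ on this cut. Here $w$ takes the values $1/d$ and $1/(3-d)$, so $W$ is rich.
\end{proof}

Consider a connected template with no deficient color. Let $p,u,g,P,\kappa$ be given by Lemma~\ref{lem:Phi}(ii) for $W$, and let $q,v,h,Q,\kappa'$ be the corresponding objects for $W'$. The next lemma describes a minimizer. Its proof is a symmetrization argument in the spirit of Zykov~\cite{Zyk}.

\begin{lemma}\label{lem:struct}
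Suppose that a connected template with no deficient color minimizes $\max(\Phi(W),\Phi(W'))$ among all templates. Then there are $\mu,\nu>0$ with $\mu+\nu=1$ and a partition $\Omega=A\cup B$ with $D\subset B$ such that:
\begin{enumerate}[(i)]
\item $W=0$ on $A\times A$ and $W'=0$ on $B\times B$;
\item $p^\mu q^\nu=p_0^\mu q_0^\nu$ on $\Omega$, where $p_0=1/(1+P_0^2)$, $q_0=1/(1+Q_0^2)$, $P_0=\kappa\int_Bg$, and $Q_0=\kappa'\int_Ah$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{type} is a pair $(N,N')$ of functions which could be the red and blue neighborhoods of a new point of $V$ or $D$. Its \emph{cost} is the vector
\[
\big(\log(1+P_N^2),\ \log(1+Q_{N'}^2)\big),\qquad P_N=\kappa\int Ng,\qquad Q_{N'}=\kappa'\int N'h.
\]
A point of $\Omega$ has cost $(-\log p,-\log q)$.

Multiply the measure on $\Omega$ by $1-\eps/3$ and add points of type $(N,N')$ with total measure $\eps$, giving them the value $p_N=1/(1+P_N^2)$. First-order perturbation of the simple eigenvalue shows that $2\log\lambda$ changes by $\eps(p_NP_N^2-2/3)+o(\eps)$. Hence $\Phi(W,p)$ changes by
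\[
\eps\Big(\log(1+P_N^2)+\frac13\int\log p\Big)+o(\eps).
\]
The same holds in blue, and the effects of finitely many types add up. By minimality, no convex combination of costs is below the average cost of a point in both coordinates. So there are $\mu,\nu\ge0$ with $\mu+\nu=1$ such that
\[
\Psi=\mu\log(1+P_N^2)+\nu\log(1+Q_{N'}^2)
\]
is at least its average over $\Omega$ for every type. It follows that every point minimizes $\Psi$, and that $p^\mu q^\nu$ is constant. If $\mu=0$, then $W'=0$, and if $\nu=0$, then $W=0$ on $V\times V$. Neither color is deficient, so $\mu,\nu>0$.

On $V$, define
\[
\sigma=\log\frac{\sqrt{\mu\kappa}\,g}{\sqrt{\nu\kappa'}\,h},\qquad\omega=\frac{\nu p}u+\frac{\mu q}v.
\]
Vary the type of a point $\xi\in V$. The first derivative of $\Psi$ shows that
\begin{equation}\label{eq:thr}
W(\xi,\eta)=0\ \text{ if }\sigma(\xi)+\sigma(\eta)>0,\qquad W(\xi,\eta)=1\ \text{ if }\sigma(\xi)+\sigma(\eta)<0.
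\end{equation}
If $\{\sigma=-\sigma(\xi)\}$ has positive measure, we can vary the type on this set alone. The first derivative then vanishes, and the second is a positive multiple of $\omega(\xi)-1$. So $\omega(\xi)\ge1$ for such points.

On the other hand, $\omega<1$ on a set of positive measure. Indeed, $\omega\ge1$ is equivalent to
\[
(1+\nu)p+(1+\mu)q\ge1+2pq.
\]
This holds on $D$, where $q=1$. It cannot hold on all of $\Omega$, since the left side has integral $3$.

As $p^\mu q^\nu$ is constant, we may regard $\sigma$ and $\omega$ as functions of $\log p$. Then $\omega$ is strictly convex and $\sigma$ has derivative $(1-\omega)/2\nu$. The values of $p$ with $\omega\ge1$ therefore form a lower and an upper interval, on each of which $\sigma$ is strictly decreasing. But~\eqref{eq:thr} shows that $\sigma(\xi)>\sigma(\eta)$ implies $P(\xi)\le P(\eta)$, and so $p(\xi)>p(\eta)$. Hence, on $V$, the function $p$ takes at most one value in each of the two intervals.

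Let $\sigma_0$ be the essential infimum of $|\sigma|$. Suppose that both $\{\sigma=\sigma_0\}$ and $\{\sigma=-\sigma_0\}$ have positive measure. Then $\omega\ge1$ on both sets. A point with $\omega<1$ has $|\sigma|>\sigma_0$, so its value of $p$ is above all the values on these sets or below all of them. Thus both sets belong to the same interval. It follows that $\sigma_0=0$, and that $\sigma\le0$ on $V$ or $\sigma\ge0$ on $V$.

In the first case, the points with $\sigma<0$ are isolated in blue, contrary to connectivity. In the second, $S=\{\sigma>0\}$ has red edges only to $D$, so $\int_Su\le\int_Du\le|D|$ by~\eqref{eq:EL}. Hence $|S|<1+|D|$, and $N=\{\sigma=0\}$ has measure greater than $2-2|D|$. Since $\int_Nq\le1-|D|$, the constant value of $q$ on $N$ is less than $1/2$. As $\omega\ge1$ there, we have $p>1/2$ on $N$, and hence on $V$. This contradicts $\int p=1$.

So at most one of the two sets has positive measure, and in particular $\{\sigma=0\}$ is null. Put $A=\{\sigma>0\}$ and $B=D\cup\{\sigma<0\}$. Then (i) follows from~\eqref{eq:thr}. Choose points $\xi_j$ with $|\sigma(\xi_j)|\to\sigma_0$, taking them from the set of positive measure if there is one. By~\eqref{eq:thr}, $W(\xi_j,\cdot)\to1_B$ in $L^1$. Thus $p(\xi_j)\to p_0$ and $q(\xi_j)\to q_0$, which proves (ii).
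\end{proof}

We prove the next lemma in Section~\ref{sec:ineq}.

\begin{lemma}\label{lem:ineq}
In the setting of Lemma~\ref{lem:struct}, we have $\mu\Phi(W)+\nu\Phi(W')>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Call $\max(\Phi(W),\Phi(W'))$ the \emph{value} of a template, and let $\Phi_*$ be the infimum of all values. We first note that a non-extremal template with no rich color cannot have value $\Phi_*$. Indeed, by Claim~\ref{cl:def}, it has no deficient color, so its value is at most $0$. Claim~\ref{cl:conn} turns it into a connected template, which is still non-extremal and has no larger value. By Claim~\ref{cl:def} again, this template has no deficient color. Lemmas~\ref{lem:struct} and~\ref{lem:ineq} show that it is not a minimizer.

Next, we show that $\Phi_*\ge0$. Suppose not, and take a convergent sequence of templates whose values tend to $\Phi_*$. If the limit is not extremal, then by Lemma~\ref{lem:Phi}(i) and Claim~\ref{cl:def} it has no rich color, no deficient color, and value $\Phi_*$. We have just excluded this, so the limit is extremal.

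For a template in the sequence and a large even $k$, sample $\xi_1,\dots,\xi_n$ uniformly from $\Omega$. Color each edge $ij$ red with probability $W(\xi_i,\xi_j)$ and blue otherwise. For any $p$, the number $N$ of red copies of $P_k$ satisfies
\[
\E\Big[N\prod_ip(\xi_i)\Big]\le(n)_k\Big(\frac{\lambda(W,p)}3\Big)^{k-1}\Big(\frac13\int p\Big)^{n-k+1}.
\]
By the law of large numbers and Markov's inequality, $N\le k!\,e^{k\Phi(W,p)/2+o(k)}$ with high probability. The same holds in blue, as $D$ receives fewer than $k$ vertices. In this way we obtain colorings which are extremal with parameter $o(1)$ and have at most $e^{-ck}k!$ monochromatic copies of $P_k$. This contradicts Section~\ref{sec:ext}.

Thus $\Phi_*\ge0$. A non-extremal template with no rich color would now have value $\Phi_*=0$, so every non-extremal template has a rich color.

Finally, suppose that the lemma fails for some $\delta$, and take a convergent sequence of counterexamples with $c\to0$ and $k\to\infty$. The limit is a non-extremal template with $D=\emptyset$. By Claim~\ref{cl:conn} and the previous paragraph, after we uncolor the pairs inside a suitable set, one of its colors is rich and irreducible. Delete the corresponding edges from the colorings. Lemma~\ref{lem:count}, applied to whichever of $k$ and $k+1$ is even, shows that Case 1 holds, a contradiction.
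\end{proof}

\subsection{Proof of Lemma~\ref{lem:ineq}}\label{sec:ineq}

Suppose that $\mu\Phi(W)+\nu\Phi(W')\le0$. Write $|A|=a=2-s$ and $|B|=b=1+s$. Put $u_0=1-p_0$, $v_0=1-q_0$, $g_0=\sqrt{p_0u_0}$, $h_0=\sqrt{q_0v_0}$, and
\[
x=\int_Bp,\qquad y=\int_Aq,\qquad X=\int_B\frac g{g_0}=\frac1{\kappa p_0},\qquad Y=\int_A\frac h{h_0}=\frac1{\kappa'q_0}.
\]
By Lemma~\ref{lem:struct}, we have $p\ge p_0$ and $q\le q_0$ on $A$, and the reverse inequalities on $B$. In particular, $p/p_0\le g/g_0$ on $B$, so $x\le p_0X$. Let $X_D=\int_{B\cap D}g/g_0$. Integrating $u=\kappa gWg$ over $B$ and over $A$, and subtracting, gives
\begin{equation}\label{eq:flow}
2(s-x)=u_0(X^2-X_D^2)/X.
\end{equation}
This and the analogous identity in blue yield
\begin{equation}\label{eq:XY}
0<x\le s,\qquad X\ge2s-x,\qquad0<y\le1-s,\qquad v_0Y\ge2(1-s-y),\qquad Y\ge2(1-s)-y.
\end{equation}
By exchanging the colors we may assume that $0<s\le1/2$, provided that we now allow $D$ to lie in either part.

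Let $p_A,p_B,q_A,q_B$ be the geometric means of $p$ and $q$ on the two parts, so that $p_0\le p_A\le(1-x)/a$ and $q_0\le q_B\le(1-y)/b$. Define
\[
F_0=\frac{X^2}{4p_A},\quad F_1=\frac{X^2}{4p_B},\quad F_2=\frac{X^2p_0}{4p_Ap_B},\qquad F_0'=\frac{Y^2}{4q_B},\quad F_1'=\frac{Y^2}{4q_A},\quad F_2'=\frac{Y^2q_0}{4q_Aq_B}.
\]
By~\eqref{eq:EL} and Lemma~\ref{lem:struct}(ii),
\begin{equation}\label{eq:three}
F_0^\mu(F_1')^\nu=F_1^\mu(F_0')^\nu=F_2^\mu(F_2')^\nu=e^{\mu\Phi(W)+\nu\Phi(W')}\le1.
\end{equation}
We will show that no choice of $\mu$ and $\nu$ makes all three products this small.

\paragraph{Estimates for one color.}
Put $\alpha=ab^2/4$ and $\beta=a^2b/4$, and note that $2\alpha\ge b$ and $\log\beta\ge-3s^2/4$. Let $\ell$ be the mean of $\log(1/u)$ on $B$, and let $\ell'$ be the mean of $\log(1/v)$ on $A$. Put $\ell_0=\log(1/u_0)$ and $\ell_0'=\log(1/v_0)$. By convexity,
\begin{equation}\label{eq:ell}
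b\ell\le x\ell_0/p_0,\qquad a\ell'\le y\ell'_0/q_0.
\end{equation}
Let $J\ge1$ be the ratio of the arithmetic and geometric means of $g$ on $B$, and let $J'$ be the same ratio for $h$ on $A$. Then
\begin{equation}\label{eq:F}
F_1=\frac{b^2e^{-\ell}J^2}{4u_0p_0},\qquad F_2=\frac{b^2e^{-\ell}J^2}{4u_0p_A},\qquad\log\frac{F_2}\alpha\ge\ell_0-\ell-\log(1-x)\ge p_0-\frac xb-\log(1-x)\ge p_0.
\end{equation}
The analogous statements hold in blue. Put $m_0=s/(1-s)$. By~\eqref{eq:XY} and Bernoulli's inequality,
\begin{equation}\label{eq:F0}
F_0'\ge\frac{b(2-2s-y)^2}{4(1-y)}\ge b(1-s)^2(1-y)^{m_0}.
\end{equation}

\begin{claim}\label{cl:one}
We have $\ell\le\log b$. If $F_2\le1$ and $m\ge0$, then $\log(F_1F_2^m)\ge U(s,m)$, where
\begin{align*}
U(s,m)&=2\log b+m\log(2\alpha)+(m+2)\log(1+m/2)-(m+1)\log(1+m)-E(s,m),\\
E(s,m)&=\max\Big\{0,\ \log b-m(s-\log b),\ \frac{2s}{3b}\big(1.39+m(0.39-s)\big)\Big\}.
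\end{align*}
\end{claim}

\begin{proof}
Suppose first that $p_0\le1/2$. Write $x=x_1+x_2$, where $x_1=\int_{B\cap D}p$. By~\eqref{eq:flow}, we have $x_2\le p_0(X-X_D)\le2(s-x)$, that is, $x_1+3x_2/2\le s$. On $B\cap D$ we have $q=1$, so $p$ takes its minimum there, and this is at most $x/b\le s/b$. Hence $\log(1/u)\le p(b/s)\log b$ on $B\cap D$, while $\log(1/u)\le1.39p$ on the rest of $B$. Checking the three extreme choices of $(x_1,x_2)$ gives
\[
(1+m)\ell-mx\le E(s,m).
\]
For $m=0$, this says that $\ell\le\log b$. If instead $p_0>1/2$, then $p_0\le(1-x)/a$ gives $x<s/2$ and $p_0\le2/3$. So $\ell\le s/b\le\log b$ by~\eqref{eq:ell}.

In either case, \eqref{eq:F} gives $F_2\ge\alpha/(bu_0)\ge1/(2u_0)$. So $F_2\le1$ implies $p_0\le1/2$, and then
\[
F_1F_2^m\ge\frac{b^2\alpha^me^{-E(s,m)}}{4u_0^{m+1}p_0}.
\]
The right side is smallest when $u_0=(m+1)/(m+2)$.
\end{proof}

\paragraph{The pairs between the parts.}
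Let $\E_A$ denote the average over $A$ with weight $h$, and $\E_B$ the average over $B$ with weight $g$. Define $\tau=P/P_0$ on $A$ and $\tau=Q/Q_0$ on $B$. Thus $\tau(\xi)=\E_BW(\xi,\cdot)$ for $\xi\in A$, and $\tau(\eta)=\E_AW'(\cdot,\eta)$ for $\eta\in B$. As $W+W'=1$ on $A\times B$, there is $r\in[0,1]$ with
\[
\E_A\tau=1-r,\qquad\E_B\tau=r.
\]
On $A$, the function $T=p_0/p=p_0+u_0\tau^2$ satisfies $\sqrt T\ge g_0(1+\tau)$ and $T\ge p_0$. Therefore
\[
\sqrt{u_0p}=g_0+\frac{g_0u_0(1-\tau^2)}{\sqrt T(1+\sqrt T)}\le g_0+(1-\sqrt{p_0})(1-\tau).
\]
By the AM--GM inequality, the geometric mean of any positive function $f$ on $A$ is at most $J'\E_Af$, and similarly on $B$. Hence
\begin{equation}\label{eq:cross}
\frac{\sqrt{u_0p_A}}{J'}\le g_0+(1-\sqrt{p_0})r,\qquad\frac{\sqrt{v_0q_B}}J\le h_0+(1-\sqrt{q_0})(1-r).
\end{equation}
We will substitute these bounds into the identity
\begin{equation}\label{eq:prod}
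F_2F_2'=\Big(\frac{ab}4\Big)^2e^{-\ell-\ell'}\cdot\frac{J'^2}{u_0p_A}\cdot\frac{J^2}{v_0q_B}.
\end{equation}

\begin{claim}\label{cl:mid}
If $s\ge0.31$, then $F_2F_2'>1$.
\end{claim}

\begin{proof}
Otherwise, $\log(F_2/\alpha)+\log(F_2'/\beta)\le-\log(\alpha\beta)\le0.3884$. By~\eqref{eq:F}, $p_0\le0.39$, so $\ell\le x$ by~\eqref{eq:ell}. Applying~\eqref{eq:F} again gives $\ell_0\le0.3884$, so $p_0\le0.322$. Likewise, $q_0\le0.322$.

Put $z=x/p_0\le b$. We have $-\log(1-x)\ge\ell_0+(z-1)p_0/u_0$ by convexity, and $\ell_0\le p_0/u_0\le2\ell_0$. So
\[
\ell_0-\log(1-x)\ge\min(2z,1+z)\ell_0\ge(1+1/b)z\ell_0\ge(1+b)\ell.
\]
Thus $b\ell\le\log(F_2/\alpha)$. Similarly $a\ell'\le\log(F_2'/\beta)$, and hence $\ell+\ell'\le0.3884/1.31<0.297$.

Let $\phi(r)$ be the maximum of $g_0+(1-\sqrt{p_0})r$ over $p_0\le0.322$. This function is convex, and its values at $0,1/2,3/4,1$ are at most $0.468,0.685,0.817,1$. Linear interpolation gives $\phi(r)\phi(1-r)\le0.475$. By~\eqref{eq:cross} and~\eqref{eq:prod}, we get $\log(F_2F_2')\ge2\log(ab/1.9)-0.297\ge0.305-0.297>0$.
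\end{proof}

\begin{claim}\label{cl:small}
If $s\le0.31$ and $q_0\le0.12$, then $F_2F_2'>1$.
\end{claim}

\begin{proof}
We first show that, on $B$,
\begin{equation}\label{eq:point}
(1-0.586\tau)^2\ge v_0q\,e^{0.54v}.
\end{equation}
Recall that $1/q=1+\tau^2v_0/q_0$. By Cauchy--Schwarz,
\[
\frac{e^{-0.54v}}{v_0q}\ge\frac{1-0.54v}{v_0q}=\frac1{v_0}+\frac{0.46\tau^2}{q_0}\ge(1+0.678\tau)^2,
\]
which proves~\eqref{eq:point} for $\tau\le0.23$. For $\tau\ge0.23$, let $\psi$ be the logarithm of the ratio of the two sides of~\eqref{eq:point}. In this range $v(1-0.54q)>0.17$. The derivative of $\psi$ with respect to $\log(q_0/v_0)$ is $q_0-v(1-0.54q)<0$, so we may take $q_0=0.12$. The derivative with respect to $\tau$ has the sign of
\[
\log\frac{v(1-0.54q)(1-0.586\tau)}{0.586\tau},
\]
which is concave in $\log\tau$ and positive at $\tau=0.23$. So $\psi$ first increases and then decreases on $[0.23,1]$. At $\tau=1$, the inequality reads $0.414^2\ge0.1056\,e^{0.4752}$, which is true. This proves~\eqref{eq:point}.

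The maximum over $r$ of the quadratic $(g_0+(1-\sqrt{p_0})r)(1-r/(1+\sqrt{u_0}))$ is exactly $1/2$. It follows that $(g_0+(1-\sqrt{p_0})r)(1-0.586r)\le1/2$ for $p_0\le1/2$, and then by monotonicity for all $p_0$. So~\eqref{eq:cross} gives
\[
J'/\sqrt{u_0p_A}\ge2\,\E_B(1-0.586\tau).
\]
Now $J\,\E_B(1-0.586\tau)$ is at least the geometric mean of $1-0.586\tau$ on $B$, and $\int_Bv=s+y$. By~\eqref{eq:prod}, \eqref{eq:point}, \eqref{eq:ell}, and Claim~\ref{cl:one},
\[
\log(F_2F_2')\ge2\log\frac{ab}2-\ell-\ell'+\frac{0.54(s+y)}b\ge-\frac{3s^2}4-\frac{1.066y}a+\frac{0.54(s+y)}b.
\]
The right side is linear in $y\in[0,0.12a]$. At both ends it is at least $0.34s/b-3s^2/4>0$.
\end{proof}

\begin{claim}\label{cl:large}
If $s\le0.31$, then $q_0\le0.12$.
\end{claim}

\begin{proof}
Suppose that $q_0>0.12$, so that $Q_0^2\le22/3$. By~\eqref{eq:XY} and Cauchy--Schwarz,
\[
4(1-s-y)^2\le\Big(Q_0\int_Ah\Big)^2\le\frac{22}3\,y(a-y).
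\]
This implies $y\ge y_0$, where $y_0=0.19-s/4$. For $m\ge7s$, the lower bound on $F_0'(F_2')^m$ given by~\eqref{eq:F} and~\eqref{eq:F0} is increasing in $y$. Thus $\log(F_0'(F_2')^m)$ is at least
\[
U'(s,m)=\log\big(b(1-s)^2\big)+m(\log\beta+0.12-y_0/a)-(m-m_0)\log(1-y_0).
\]
We will find $m\ge7s$ for which both $U(s,m)$ and $U'(s,m)$ are positive. Then $F_0'(F_2')^m>1$. Also $F_1F_2^m>1$, by Claim~\ref{cl:one} if $F_2\le1$ and because $F_1\ge F_2$ otherwise. Together these contradict~\eqref{eq:three}.

For $s\le0.1$, take $m=7s$. Then $U'\ge-1.39s+0.206m>0$. Also $E\le s$, and so $U\ge0.9s+1.39ms-m^2/4>0$. For $0.1\le s\le0.31$ and fixed $m$, the function $U$ increases with $s$ and $U'$ decreases. It is therefore enough to evaluate them at the ends of the intervals below. The entries are rounded down.
\[
\begin{array}{lcccccc}
\toprule
{}[s_1,s_2]&[0.1,0.15]&[0.15,0.2]&[0.2,0.24]&[0.24,0.27]&[0.27,0.29]&[0.29,0.31]\\
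\midrule
m&1.2&1.9&2.7&3.5&4.2&5\\
U(s_1,m)&0.021&0.018&0.028&0.036&0.049&0.007\\
U'(s_2,m)&0.009&0.011&0.013&0.012&0.012&0.004\\
\bottomrule
\end{array}
\]
This proves the claim.
\end{proof}

By Claims~\ref{cl:mid}--\ref{cl:large}, we have $F_2F_2'>1$. In view of~\eqref{eq:three}, only two cases remain.

\paragraph{The case where $\mu>\nu$ and $F_2<1$.}
Apply Claim~\ref{cl:one} with
\[
m=\frac{2\alpha-1}{1-\alpha}=\frac{2s(3-s^2)}{(1-s)^2(2+s)}\ge2.2m_0.
\]
For this choice $(m+1)/(m+2)=\alpha$, and we obtain
\[
F_1F_2^{m_0}\ge F_1F_2^m\ge\frac{e^{-E(s,m)}}{(1-s)^2(1-s^2/4)}.
\]
Moreover,
\[
E(s,m)<\log b+\frac{s^2}4-\frac{3s^3}{4(1-s)}.
\]
For the second term in the definition of $E$, this follows from $s-\log b\ge0.37s^2$. For the third, use $\log b\ge2s/(2+s)$. The difference of the two sides is then at least
\[
\frac sb\Big(0.07+\frac{s(-0.72+3s+0.24s^2+5s^3+12s^4)}{12(1-s)^2(2+s)}\Big)\ge\frac sb(0.07-0.048)>0.
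\]
Put $z=b(1-s)^2\beta^{m_0}\le1$. The bounds above give $F_1F_2^{m_0}>1/z$. By~\eqref{eq:F0} and the bound $F_2'\ge\beta/(1-y)$, we also have $F_0'(F_2')^{m_0}\ge z$. Since $\mu>\nu$, this contradicts~\eqref{eq:three}.

\paragraph{The case where $\nu>\mu$ and $F_2'<1$.}
Here~\eqref{eq:F} gives $q_0\le-\log\beta\le0.17$, so $\ell'\le0.74y$ by~\eqref{eq:ell}. Put $m=(2\beta-1)/(1-\beta)\ge4.4$. Then $(1+m)\ell'\le my$, and so
\[
F_1'\ge F_1'(F_2')^m\ge\frac{a^2\beta^m}{4v_0^{m+1}q_0}\ge\frac{a^2}{4\beta(1-\beta)}=\frac4{bs^2(3-s)}>1.
\]
Next, we claim that
\[
F_0\ge\frac{aX^2}{4(1-x)}\ge\frac{4as^2}{3(3-2s)}.
\]
For $x\le2s/3$, this follows from $X\ge2s-x$, as $(2s-x)^2/(1-x)$ is decreasing. For $x>2s/3$, we have $p_0\le(1-x)/a<1/2$, so $X\ge x/p_0\ge4s/3$, and it follows again. Therefore
\[
F_0F_1'\ge\frac{16(2-s)}{3(1+s)(3-s)(3-2s)}>1,
\]
since the numerator exceeds the denominator by $5-16s+21s^2-6s^3\ge5-16s+18s^2>0$. As $\nu>\mu$ and $F_1'>1$, this also contradicts~\eqref{eq:three}. This proves Lemma~\ref{lem:ineq} and completes the proof of Theorem~\ref{thm:main}. \qed

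\end{document}
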